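\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theoremmain}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand\Hom{\operatorname{Hom}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\id{\operatorname{id}}
\newcommand\cop{\operatorname{cop}}
\newcommand\pt{\operatorname{pt}}
\newcommand\cB{\mathcal B}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\tE{\widetilde{\mathcal E}}

\begin{document}

\title[Semisolvability in dimension less than 60]
{A Short Proof of the Semisolvability Theorem for Semisimple
Hopf Algebras of Dimension Less than 60}
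\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natale showed that, up to a cocycle twist, semisimple Hopf algebras of
dimension less than $60$ are upper or lower semisolvable. We give a short
proof, based on the group factorization attached to a suitably chosen
Tannakian category of modules over the Drinfeld double.
\end{abstract}

\maketitle

\section*{Introduction and Main Results}

Finite groups of order less than $60$ are solvable. This paper concerns the
counterpart of this fact for semisimple Hopf algebras over an algebraically
closed field $k$ of characteristic zero.

Call a semisimple Hopf algebra \emph{trivial} if it is commutative or
cocommutative. Following \cite{MW}, $H$ is \emph{upper semisolvable} if it
can be reduced to $k$ by successively factoring out trivial normal Hopf
subalgebras. It is \emph{lower semisolvable} if it has a subnormal series of
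Hopf subalgebras with trivial factors; this happens exactly when $H^*$ is
upper semisolvable. Both properties hold if $H$ is an \emph{abelian
extension}, that is, if there is an exact sequence
$k\to k^{\Gamma}\to H\to kF\to k$ for some finite groups $\Gamma$ and $F$,
possibly of order one.

Montgomery raised the question of semisolvability in dimension less than
$60$ \cite{Mo2}. The answer is negative, since a twist of the group algebra
of $\mathbb S_3\times\mathbb S_3$ is a nontrivial simple Hopf algebra
\cite{GN}. The main theorem of Natale's memoir \cite{N1} says that twisting
is the only obstruction. We prove it in the following form, which includes
her determination of the exceptional case.

\begin{theoremmain}\label{main}
Every semisimple Hopf algebra $H$ of dimension less than $60$ has a cocycle
twist which is upper or lower semisolvable. Moreover, $H$ itself is upper or
lower semisolvable unless it is a twist of
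$k(\mathbb S_3\times\mathbb S_3)$.
\end{theoremmain}

The proof in \cite{N1} is the only earlier one we know of. It builds on
results in dimensions $p^n$, $pq$ and $pq^2$, and then examines the possible
algebra and coalgebra types in each of the dimensions $24$, $30$, $36$,
$40$, $42$, $48$, $54$ and $56$. We shall deduce Theorem \ref{main} from the
next statement, whose proof needs neither lists of types nor the
classification of Hopf algebras of any particular dimension.

\begin{theoremmain}\label{structure}
Let $H$ be a semisimple Hopf algebra of dimension less than $60$. Suppose
that neither $H$ nor $H^*$ has a nontrivial central group-like element. Then
$H$ is an abelian extension or a twist of
$k(\mathbb S_3\times\mathbb S_3)$.
\end{theoremmain}

The idea is as follows. A Tannakian subcategory $\Rep G$ of $\Rep D(H)$
gives a factorization $G=F_1F_2$, where $F_1$ and $F_2$ come from $H$ and
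$H^*$, together with a subgroup $T\subseteq F_1\cap F_2$ of square order.
The hypothesis implies that no $F_i$ lies in a proper normal subgroup. We
choose the subcategory so that $[G:F_2]$ is as large as possible, and show
that then $|G|=\dim H$. If $T=1$, then $H$ is an abelian extension.
Otherwise
\[
60>|G|\geq 4\,[G:F_1]\,[G:F_2],
\]
and elementary group theory leads to $\mathbb S_3\times\mathbb S_3$.

Several of the ideas come from earlier work. The images of $H$ and $H^*$ in
a quotient of $D(H)$ are used in \cite{EG1} and \cite{GN}. For
group-theoretical Hopf algebras, the relation with factorized groups is due
to Ostrik \cite{O} and Natale \cite{N2}. Proposition \ref{pointed} is a
version of Natale's theorem on cores \cite{N3}; we prove it directly, by the
Burnside argument of Etingof, Nikshych and Ostrik \cite{ENO}, so that their
solvability theorems are not needed. Lemma \ref{isotropic} is akin to the
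description of \'etale algebras by subgroups in \cite{DS}; for related work
on fiber functors of equivariantizations, see \cite{GGM}. The subcategories
in Lemma \ref{group} are taken from \cite{NN}. Our contribution is the
extremal choice above and the resulting proof of Theorem \ref{structure}.

Section \ref{s-braided} states the general facts we use and proves
Proposition \ref{pointed}. The factorizations are studied in Section
\ref{s-fact}. Theorem \ref{structure} is proved in Section \ref{s-red} and
Theorem \ref{main} in Section \ref{s-main}. Only in that last section do we
quote classification results, namely those of Masuoka and Fukuda in
dimension at most $14$. No result of \cite{N1} is used.

\section*{Conventions and Notation}

Our general references are \cite{Mo1} and \cite{EGNO}. We write
$\Delta(h)=h_{(1)}\otimes h_{(2)}$, and $\mathcal S$ for the antipode. If
$J\in H\otimes H$ is a twist (a normalized invertible $2$-cocycle), then
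$H^J$ is the algebra $H$ with comultiplication $J^{-1}\Delta(\cdot)J$.

Dimensions in fusion categories are Frobenius--Perron dimensions, and $d_X$
is the dimension of an object $X$. All our fusion categories are integral,
and carry the spherical structure with positive dimensions. In a braided
fusion category $\cB$, we denote by $\cK'$ the centralizer of a fusion
subcategory $\cK$, and by $\cB_{\pt}$ the largest pointed subcategory. The
group of invertible objects of $\cB$ has the quadratic form $q(a)=c_{a,a}$.
A subgroup is \emph{isotropic} if $q=1$ on it, that is, if it spans a
Tannakian subcategory.

\section{Braided Fusion Categories}\label{s-braided}

\subsection{Centralizers and the $S$-matrix}\label{smatrix}
Let $\cB$ be a non-degenerate integral braided fusion category, $\cK$ a
fusion subcategory, and $X,Y$ simple objects. Let $s_{XY}$ be the trace of
the double braiding of $X$ and $Y$. We use the following facts; see
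\cite{Mu}, \cite[Section 3]{DGNO} and \cite[Theorem 2.11, Lemma 7.1]{ENO}.
\begin{enumerate}
\item[(a)] $\dim\cK\,\dim\cK'=\dim\cB$, and $d_X^2$ divides $\dim\cB$.
\item[(b)] The number $s_{XY}/d_X$ is an algebraic integer. If
$X\notin\cK'$, then $\sum_{Y\in\Irr\cK}d_Ys_{XY}=0$.
\item[(c)] If the double braiding of $X$ and $Y$ is a scalar, then $Y$
centralizes $X\otimes X^*$. It is a scalar if $Y$ is invertible, and also if
$\gcd(d_X,d_Y)=1$ and $s_{XY}\neq0$.
\end{enumerate}
By Deligne's theorem \cite{De}, a symmetric fusion category of dimension
greater than $2$ contains a Tannakian subcategory $\Rep\Gamma$ with
$\Gamma\neq1$.

\subsection{De-equivariantization}\label{deeq}
Let $\cE\simeq\Rep G$ be a Tannakian subcategory of a non-degenerate
integral braided fusion category of dimension $n^2$. Then
$\cE'\simeq\cB^G$, where $\cB$ is a non-degenerate integral braided fusion
category on which $G$ acts by braided autoequivalences
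\cite[Section 4]{DGNO}. We have $\dim\cB=m^2$, where $m=n/|G|$ is an
integer. If $m=1$, then $\cE$ is called \emph{Lagrangian}.

The forgetful functor $\Phi:\cE'\to\cB$ is a braided tensor functor. The
$G$-module $\Hom_{\cB}(\mathbf 1,\Phi V)$ is the largest subobject of $V$
lying in $\cE$. If $U$ is a $G$-stable isotropic subgroup in $\cB$, then the
objects $V$ such that $\Phi V$ is a sum of elements of $U$ form a Tannakian
subcategory of dimension $|G||U|$ containing $\cE$.

\subsection{\'Etale algebras}\label{etale}
An algebra $L$ in a braided fusion category is \emph{\'etale} if it is
commutative and separable, and \emph{connected} if $\Hom(\mathbf 1,L)=k$. An
\'etale algebra is a product of connected ones, indexed by the primitive
idempotents of $\Hom(\mathbf 1,L)$.

A connected \'etale algebra has a non-degenerate multiplication pairing
\cite[Remark 3.4]{DMNO}. In a pointed category it is therefore a twisted
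group algebra $\bigoplus_{a\in U}a$ of a subgroup $U$, and $U$ is isotropic
by commutativity.

If $\cK$ is a fusion subcategory of the center of a fusion category
$\mathcal C$, then the object of $\cK$ representing
$V\mapsto\Hom_{\mathcal C}(V,\mathbf 1)$ is canonically a connected \'etale
algebra \cite[Lemma 3.5]{DMNO}.

\subsection{Triangular Hopf algebras}\label{triangular}
A semisimple triangular Hopf algebra whose category of modules is Tannakian
is isomorphic to $((kG)^J,J_{21}^{-1}J)$, for some finite groups
$T\subseteq G$ and a twist $J\in kT\otimes kT$ such that the left tensorands
of $J_{21}^{-1}J$ span $kT$, and so do the right ones. The group $T$ has an
irreducible projective representation of degree $|T|^{1/2}$. See
\cite[Theorem 5.1 and its proof]{EG2}. In particular, $|T|$ is a square, and
$T$ is not cyclic unless $T=1$.

\subsection{A criterion for pointedness}

\begin{proposition}\label{pointed}
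Let $\cB$ be a non-degenerate integral braided fusion category of dimension
$m^2$, for an integer $m<60$. Suppose that no nontrivial isotropic subgroup
is stable under all braided autoequivalences of $\cB$. Then $\cB$ is
pointed.
\end{proposition}

\begin{proof}
Let $P$ be the group of invertible objects of $(\cB_{\pt})'$. On $P$ the
form $q$ is a homomorphism to $\{\pm1\}$, and its kernel is trivial by
assumption. So either $P=1$, or $P=\{\mathbf 1,\delta\}$ with
$q(\delta)=-1$.

Suppose that $\cB$ is not pointed. If $X$ is simple and not invertible, then
$X\otimes X^*$ lies in $(\cB_{\pt})'$ by \ref{smatrix}(c). It has dimension
at least $4$ and contains each element of $P$ at most once, so it has a
non-invertible simple summand. We may thus choose a minimal non-pointed
fusion subcategory $\cK\subseteq(\cB_{\pt})'$, and $X\otimes X^*$ generates
$\cK$ for every non-invertible simple $X\in\cK$.

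The symmetric category $\cK\cap\cK'$ has dimension at most $m<60$ by
\ref{smatrix}(a). If it contained a Tannakian subcategory $\Rep\Gamma$ with
$\Gamma\neq1$, then $\Gamma$ would be solvable, and a nontrivial linear
character of $\Gamma$ would be a nontrivial element of $P$ with $q=1$. Hence
$\dim(\cK\cap\cK')\leq2$, and no non-invertible simple object of $\cK$
centralizes $\cK$.

Let $e\leq2$ be the number of invertible objects of $\cK$. If
$\delta\in\cK$, then tensoring with $\delta$ changes the sign of the ribbon
twist, so it fixes no simple object of $\cK$; also
$s_{X,\delta\otimes Y}=s_{XY}$ in $\cK$. Let $\cY$ be a set of
representatives of the non-invertible simple objects of $\cK$ modulo
tensoring with its invertible objects. Then $\dim\cK=et$, where
\[
t=1+\sum_{Y\in\cY}d_Y^2 .
\]
Thus $t>1$ divides $m^2$. For $X\in\cY$, \ref{smatrix}(b) gives
\[
1+\sum_{Y\in\cY}d_Y\,\frac{s_{XY}}{d_X}=0 .
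\]
Suppose that $d_X$ is a power of a prime $p$. Since $1/p$ is not an
algebraic integer, some $Y\in\cY$ has $p\nmid d_Y$ and $s_{XY}\neq0$. By
\ref{smatrix}(c), $Y$ centralizes $X\otimes X^*$ and hence $\cK$, which is
impossible. So each $d_X$, $X\in\cY$, is a divisor of $m$ with at least two
distinct prime factors.

If $m$ has at most two distinct prime factors, it follows that $t$ is prime
to $m$, a contradiction. Otherwise $m=6r$ with $r=5$ or $7$, and
\[
t=1+36a+4r^2b+9r^2c
\]
for some integers $a,b,c\geq0$. Since $t>36$, we have $r\mid t$, so
$a\equiv-1\pmod r$. Then $t>36(r-1)>4r^2$, so $3\mid t$ and
$b\equiv-1\pmod3$. Now $t>12r^2$, so $t=18r^2$ or $36r^2$. Reducing modulo
$r^2$ and modulo $9$, we get $a\geq9$, $b\geq8$ if $r=5$, and $a\geq34$,
$b\geq5$ if $r=7$. In both cases $t>m^2$, a contradiction.
\end{proof}

\section{Tannakian Subcategories and Group Factorizations}\label{s-fact}

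In this section $H$ is a semisimple Hopf algebra of dimension $n<60$.

\subsection{The factorization}
The Drinfeld double $D=D(H)$ is the product of its Hopf subalgebras $H_1=H$
and $H_2=H^{*\cop}$. Its $R$-matrix is
$R=\sum_jh_j\otimes h^j\in H_1\otimes H_2$, for dual bases $(h_j)$ and
$(h^j)$. The category $\cZ=\Rep D$ is the center of $\Rep H$, and it is
non-degenerate of dimension $n^2$. We view its objects as left-right
Yetter--Drinfeld modules, with coaction
$v\mapsto v_{(0)}\otimes v_{(1)}=\sum_jh^jv\otimes h_j$.

The pair $(D,R_{21}^{-1})$ is the double of $H_2$, with the roles of $H_1$
and $H_2$ exchanged \cite{R}. Reversing a braiding does not affect Tannakian
subcategories, centralizers or isotropic subgroups. Hence the statements
below which involve an index $i\in\{1,2\}$ need only be proved for $i=1$.

Let $\cE\subseteq\cZ$ be a Tannakian subcategory. It is the category of
modules over a triangular quotient $\pi:D\to(kG)^J$, with $G$, $T$, $J$ as
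in \ref{triangular}. Let $\cB$ and $m=n/|G|$ be as in \ref{deeq}. Since
$|G|<60$, the group $G$ is solvable.

As $(\pi\otimes\pi)(R)=J_{21}^{-1}J$, both $\pi(H_1)$ and $\pi(H_2)$ contain
$kT$. They are therefore also subbialgebras for the untwisted
comultiplication of $kG$. So $\pi(H_i)=kF_i$ for subgroups $F_i$ of $G$, and
\[
G=F_1F_2,\qquad T\subseteq F_1\cap F_2 .
\]
We put $\iota_i(\cE)=[G:F_i]=\dim\pi(D)/\dim\pi(H_i)$. Then
\begin{equation}\label{order}
|G|=|F_1\cap F_2|\;\iota_1(\cE)\,\iota_2(\cE).
\end{equation}
We shall also use the right coideal subalgebra of coinvariants
\[
N=\{a\in H:\ \pi(a_{(1)})\otimes a_{(2)}=1\otimes a\},
\]
which has dimension $n/|F_1|=m\,\iota_1(\cE)$ by \cite{Sch}.

\begin{lemma}\label{basic}
\emph{(i)} If $H_i$ has no nontrivial central group-like element, then $F_i$
lies in no proper normal subgroup of $G$.

\emph{(ii)} If $\cE$ is Lagrangian and $T=1$, then $H$ is an abelian
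extension.
\end{lemma}

\begin{proof}
(i) Suppose that $F_1$ lies in a proper normal subgroup. Since $G$ is
solvable, it has a nontrivial linear character which is trivial on $F_1$.
This gives a nontrivial one-dimensional $D$-module on which $H$ acts
trivially. Its coaction is given by a group-like element $g\neq1$, and the
Yetter--Drinfeld condition reads $hg=gh$ for all $h\in H$.

(ii) Here $J=1\otimes1$ and $(\pi\otimes\pi)(R)=1\otimes1$. The transpose of
$H_2\to kF_2$ is the Hopf algebra embedding $k^{F_2}\to H$,
$f\mapsto\sum_jf(\pi(h^j))h_j$. Its composite with $\pi$ is
$f\mapsto f(1)1$, so its image lies in $N$. But $\dim N=[G:F_1]\leq|F_2|$.
Hence the image is $N$, and $k\to k^{F_2}\to H\to kF_1\to k$ is exact.
\end{proof}

\subsection{Changing the subcategory}

\begin{lemma}\label{isotropic}
\emph{(i)} If $\cE\subseteq\tE$ are Tannakian subcategories, then
$\iota_i(\cE)\leq\iota_i(\tE)$.

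\emph{(ii)} Suppose that $\cB$ is pointed. Then it has an $F_i$-stable
isotropic subgroup $A_i$ of order $m$ with the following property: if $A_i$
is $G$-stable, then $\cE$ lies in a Lagrangian subcategory $\tE$ with
$\iota_i(\tE)=m\,\iota_i(\cE)$.
\end{lemma}

\begin{proof}
For a fusion subcategory $\cK\subseteq\cZ$, let $L_{\cK}\in\cK$ be the
connected \'etale algebra representing $V\mapsto\Hom_H(V,k)$; see
\ref{etale}. As an object, $L_{\cZ}$ is $H$ with coaction $\Delta$ and
action $h\cdot a=h_{(2)}a\,\mathcal S^{-1}(h_{(1)})$. Indeed,
\begin{equation}\label{adjoint}
\Hom_D(V,H)\longrightarrow\Hom_H(V,k),\qquad
\varphi\longmapsto\epsilon\varphi,
\end{equation}
is bijective, the inverse sending $f$ to $v\mapsto f(v_{(0)})v_{(1)}$. In
general, $L_{\cK}$ is the subalgebra of $L_{\cZ}$ given by its largest
subobject lying in $\cK$.

After untwisting, the forgetful functor on $\cE$ is the restriction
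$\Rep G\to\Rep F_1$, followed by a full embedding in $\Rep H$. Hence
$L_{\cE}$ is the $G$-algebra $k^{G/F_1}$ of functions on $G/F_1$. In
particular $\iota_1(\cE)=\dim L_{\cE}$, which proves (i).

We claim that $N\subseteq L_{\cE'}$. The formulas above show that $N$ is a
$D$-submodule of $H$. Let $W\in\cE$, $w\in W$ and $a\in N$. Since $\epsilon$
is $H$-linear and $\pi(a)=\epsilon(a)1$, we have
\begin{align*}
(\epsilon\otimes\id)\bigl(R(a\otimes w)\bigr)&=\epsilon(a)w,\\
(\epsilon\otimes\id)\bigl(R_{21}(a\otimes w)\bigr)
&=\epsilon(a_{(1)})\,a_{(2)}w=\epsilon(a)w .
\end{align*}
So the double braiding $R_{21}R$ and the inclusion are two $D$-linear maps
$N\otimes W\to H\otimes W$ having the same composite with
$\epsilon\otimes\id$. They coincide, by \eqref{adjoint} applied to
$V=N\otimes W\otimes W^*$. This proves the claim, and thus
$\dim L_{\cE'}\geq m\,\iota_1(\cE)$.

Now $\Phi(L_{\cE'})$ is a $G$-equivariant \'etale algebra in $\cB$, and
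$\Hom_{\cB}(\mathbf 1,\Phi(L_{\cE'}))=L_{\cE}=k^{G/F_1}$. It is therefore a
product of connected \'etale algebras $L_x$, $x\in G/F_1$, with
$g(L_x)\simeq L_{gx}$ for $g\in G$. By \ref{etale}, the factor at the coset
$F_1$ is the sum of the elements of an isotropic subgroup $A_1$. This
subgroup is $F_1$-stable, and
\[
|A_1|\,\iota_1(\cE)=\dim L_{\cE'}\geq m\,\iota_1(\cE).
\]
Isotropic subgroups have order at most $m$ by \ref{smatrix}(a), so
$|A_1|=m$.

If $A_1$ is $G$-stable, it defines by \ref{deeq} a Lagrangian subcategory
$\tE$ with $\cE\subseteq\tE\subseteq\cE'$. Every $L_x$ is then supported on
$A_1$, so $L_{\tE}=L_{\cE'}$. Hence $\iota_1(\tE)=m\,\iota_1(\cE)$.
\end{proof}

\begin{corollary}\label{prime}
Suppose that $H^*$ has no nontrivial central group-like element and that $m$
is prime. Then $\cE$ lies in a Lagrangian subcategory $\tE$ with
$\iota_2(\tE)=m\,\iota_2(\cE)$.
\end{corollary}

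\begin{proof}
The dimension of a simple object of $\cB$ divides $m$ and is less than $m$,
so $\cB$ is pointed. It has at most two isotropic subgroups of order $m$.
Indeed, if $a$ and $b$ generate two distinct ones, then they generate the
whole group, and $q(a^xb^y)=\zeta^{xy}$ for a primitive $m$th root of unity
$\zeta$, by non-degeneracy. The stabilizer of $A_2$ thus has index at most
$2$ in $G$. It contains $F_2$, so it equals $G$ by Lemma \ref{basic}(i). Now
apply Lemma \ref{isotropic}(ii).
\end{proof}

\begin{lemma}\label{group}
Suppose that $\cE$ is Lagrangian and $F_i=G$. Then $H_i\simeq(kG)^J$, and
for each abelian normal subgroup $M$ of $G$ there is a Lagrangian
subcategory $\tE$ with $\iota_i(\tE)=|M|$.
\end{lemma}

\begin{proof}
The surjection $\pi:H\to(kG)^J$ is bijective by dimension. So
$\Rep H\simeq\Rep G$, and $\cZ$ is identified, compatibly with the forgetful
functors, with the category of Yetter--Drinfeld modules
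$V=\bigoplus_{g\in G}V_g$ over $kG$. Let $\tE$ consist of those $V$ which
are supported on $M$ and on which $M$ acts trivially. The braiding on $\tE$
is the flip, and $\tE\simeq\Rep(\widehat M\rtimes G/M)$ is Lagrangian. Its
image in $\Rep G$ is $\Rep(G/M)$, so $\iota_1(\tE)=n/[G:M]=|M|$.
\end{proof}

\section{Hopf Algebras without Central Group-like Elements}\label{s-red}

Throughout this section $H$ satisfies the hypotheses of Theorem
\ref{structure} and is not an abelian extension. Among the Tannakian
subcategories of $\cZ$ with largest possible $\iota_2$, \emph{we fix one,
$\cE$, of largest dimension}. We keep the notation of Section \ref{s-fact},
and write $\iota_i=\iota_i(\cE)$. By Lemma \ref{basic}(i),
\begin{equation}\label{star}
\text{neither $F_1$ nor $F_2$ lies in a proper normal subgroup of $G$.}
\end{equation}
In particular, each $\iota_i$ is either $1$ or at least $3$.

\subsection{Reduction to a twisted group algebra}

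\begin{lemma}\label{lagrangian}
The subcategory $\cE$ is Lagrangian, and $T\neq1$.
\end{lemma}

\begin{proof}
By Lemma \ref{isotropic}(i), $\cE$ is a maximal Tannakian subcategory. By
\ref{deeq}, $\cB$ has no nontrivial $G$-stable isotropic subgroup, so it is
pointed by Proposition \ref{pointed}.

Suppose that $m>1$. Then the subgroups $A_i$ are not $G$-stable, so
$F_i\neq G$ and $\iota_1,\iota_2\geq3$. By Corollary \ref{prime}, $m$ is not
prime, so $|G|=n/m\leq14$. By \eqref{order}, either $|G|=9$, or $|G|=12$ and
the $F_i$ are Sylow subgroups of orders $3$ and $4$. In both cases one of
the $F_i$ is normal, contrary to \eqref{star}. Hence $m=1$, and $T\neq1$ by
Lemma \ref{basic}(ii).
\end{proof}

\begin{lemma}\label{noprime}
We have $F_2\neq G$, and $F_2$ contains no normal subgroup of $G$ of prime
order.
\end{lemma}

\begin{proof}
The solvable group $G\neq1$ has an abelian normal subgroup $M\neq1$. If
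$F_2=G$, then Lemma \ref{group} gives $\iota_2(\tE)=|M|>\iota_2$, against
the choice of $\cE$.

Suppose next that $M\subseteq F_2$ is normal in $G$ of prime order $p$. The
Tannakian subcategory $\cE_0=\Rep(G/M)$ of $\cE$ has dimension $n/p$, and
$\iota_2(\cE_0)=\iota_2$. Corollary \ref{prime}, applied to $\cE_0$, gives
$\iota_2(\tE)=p\,\iota_2$, which is again impossible.
\end{proof}

\begin{lemma}\label{twisted}
We have $F_1=G$ and $F_2=T$. Moreover, $H\simeq(kG)^J$ and $Z(G)=1$.
\end{lemma}

\begin{proof}
Suppose that $F_1\neq G$, so that $\iota_1,\iota_2\geq3$. The square $|T|>1$
divides $|F_1\cap F_2|$. By \eqref{order}, $|F_1\cap F_2|=4$, and either
$\iota_1=\iota_2=3$ or $\{\iota_1,\iota_2\}=\{3,4\}$.

In the first case $|G|=36$, and $G$ acts on $G/F_2$ with image $\mathbb S_3$
by \eqref{star}. The kernel has order $6$ and lies in $F_2$. Its unique
subgroup of order $3$ is normal in $G$, contrary to Lemma \ref{noprime}.

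In the second case $|G|=48$. One of the $F_i$ is a Sylow $2$-subgroup $P$,
and the other is a subgroup $Q$ of index $4$. By \eqref{star}, the image of
$G$ in its action on $G/Q$ is not a $2$-group, so it is $\mathbb A_4$ or
$\mathbb S_4$. It is not $\mathbb A_4$, because $P$ would then be normal. So
the kernel has order $2$. It lies in both $Q$ and $P$, again contrary to
Lemma \ref{noprime}.

Thus $F_1=G$, and $\pi:H\to(kG)^J$ is an isomorphism. Since the $\pi(h_j)$
are linearly independent, the right tensorands of $(\pi\otimes\pi)(R)$ span
$\pi(H_2)$; that is, $F_2=T$. Finally, the elements of $Z(G)$ are central
group-like elements of $(kG)^J$, so $Z(G)=1$.
\end{proof}

\subsection{Determination of the group}

\begin{proof}[Proof of Theorem \ref{structure}]
By Lemma \ref{twisted}, it remains to show that
$G\simeq\mathbb S_3\times\mathbb S_3$. Since $[G:T]\geq3$, the order of $T$
is $4$, $9$ or $16$.

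Suppose that $|T|=9$. If $|G|=27$, $45$ or $54$, then $T$ lies in a proper
normal subgroup, contrary to \eqref{star}. So $|G|=36$. The kernel of the
action on the four cosets of $T$ is a subgroup of $T$, different from $1$
and, by \eqref{star}, from $T$. This contradicts Lemma \ref{noprime}. Hence
$T$ is a non-cyclic $2$-group. By \eqref{star}, every nontrivial quotient of
$G$ has even order.

We claim that $G$ has no nontrivial normal $2$-subgroup. Otherwise it has an
abelian one, $M$; let $C$ be its centralizer. Since $Z(G)=1$, we have
$|M|\geq4$ and $G/C$ is not a $2$-group. So $[G:C]$, and hence
$[G:M]\leq14$, is divisible by $2$ and by an odd prime. By Lemma
\ref{group}, there is a Lagrangian subcategory whose groups
$\widetilde T\subseteq\widetilde F_1$ satisfy $|\widetilde F_1|=[G:M]$. By
Lemma \ref{basic}(ii) we have $\widetilde T\neq1$, so $[G:M]$ is not
square-free. It follows that $[G:M]=12$, $|M|=4$ and
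$G/C\simeq\Aut M\simeq\mathbb S_3$. The group $C$ has order $8$, and is
abelian because $M$ is central in it. The fixed points of
$\mathbb A_3\subseteq G/C$ on $C$ form a normal subgroup of $G$ whose order
is congruent to $8$ modulo $3$. This subgroup does not contain $M$, so it
has order $2$. This contradicts $Z(G)=1$ and proves the claim.

The Fitting subgroup $E$ of $G$ thus has odd order, and
$|E|\leq|G|/|T|\leq14$. As $G$ is solvable, $E$ contains its centralizer, so
$T$ embeds in $\Aut E$. Now $E$ is either cyclic of odd prime power order or
isomorphic to $\mathbb Z_3\times\mathbb Z_3$. In the first case $\Aut E$ is
cyclic, which is impossible. Hence $E\simeq\mathbb Z_3\times\mathbb Z_3$,
$T\simeq\mathbb Z_2\times\mathbb Z_2$ and $G=E\rtimes T$. Diagonalizing the
faithful action of $T$ over $\mathbb F_3$, we get
$G\simeq\mathbb S_3\times\mathbb S_3$.
\end{proof}

\section{Upper and Lower Semisolvability}\label{s-main}

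\subsection{Dimension less than 30}
We need the following known fact:
\begin{equation}\label{small}
\parbox{0.8\textwidth}{a nontrivial semisimple Hopf algebra of dimension at
most $14$ has a nontrivial central group-like element.}
\end{equation}
In prime power dimension this is \cite{Ma2}. In dimensions $6$, $10$ and
$14$ there are no nontrivial examples \cite{Ma1}. In dimension $12$ there
are two, and each has a central group-like element of order $2$ \cite{F}.

\begin{lemma}\label{thirty}
Every semisimple Hopf algebra $K$ of dimension less than $30$ is upper
semisolvable.
\end{lemma}

\begin{proof}
We may assume that $K$ is nontrivial. By induction, it is enough to find a
trivial normal Hopf subalgebra different from $k$. There is one if $K$ has a
nontrivial central group-like element or is an abelian extension. By Theorem
\ref{structure}, we may therefore assume that $K^*$ has a central group-like
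element $\eta$ of prime order $p$.

The eigenspaces of the algebra automorphism
$x\mapsto\eta(x_{(1)})x_{(2)}=x_{(1)}\eta(x_{(2)})$ form a grading
$K=\bigoplus_{j\in\mathbb Z_p}K_j$. Each $K_j$ is a subcoalgebra, and $K_0$
is a normal Hopf subalgebra with quotient $k\mathbb Z_p$. Thus
$1<\dim K_0\leq14$. By the normal basis theorem \cite{Sch}, $K_j=K_0u_j$ for
some unit $u_j\in K_j$.

If $K_0$ is trivial, we are done. Otherwise, by \eqref{small}, the group
$\Gamma$ of central group-like elements of $K_0$ is nontrivial. Fix
$g\in\Gamma$ and $j\in\mathbb Z_p$. The element $g'=u_jgu_j^{-1}$ is central
in $K_0$, and $xg=g'x$ for all $x\in K_j$. Since
$\Delta(u_j)\in K_j\otimes K_j$,
\[
\Delta(g')\Delta(u_j)=\Delta(u_j)(g\otimes g)=(g'\otimes g')\Delta(u_j),
\]
so $g'\in\Gamma$. For $x\in K_j$ we get
$x_{(1)}g\,\mathcal S(x_{(2)})=\epsilon(x)g'$. Hence $k\Gamma$ is normal in
$K$, as required.
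\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H$ has a central group-like element $g\neq1$. The quotient of
$H$ by $k\langle g\rangle$ has dimension less than $30$, so $H$ is upper
semisolvable by Lemma \ref{thirty}. If $H^*$ has such an element, then $H^*$
is upper semisolvable, and $H$ is lower semisolvable. If $H$ is an abelian
extension, it is both.

By Theorem \ref{structure}, the only remaining possibility is
$H\simeq(kG)^J$ with $G=\mathbb S_3\times\mathbb S_3$. The twist of $H$ by
$J^{-1}$ is then $kG$, which is upper and lower semisolvable.
\end{proof}

\begin{remark}
We also recover the statement on simplicity in \cite{N1}. If $\dim H<60$ is
composite and $H$ is not a twist of $k(\mathbb S_3\times\mathbb S_3)$, then
$H$ has a normal Hopf subalgebra other than $k$ and $H$. For nontrivial $H$
this follows from Theorem \ref{main}, and for trivial $H$ from the
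solvability of groups of order less than $60$.
\end{remark}

\end{document}
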